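\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\V}{\mathscr V}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[First order definable pseudovarieties]{First order definable pseudovarieties without finite bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03C13, 08B05; Secondary: 06B20, 08C15}

\begin{abstract}
Ham and Jackson showed that if a finite lattice has no finite basis for its universal Horn theory, then its flat extension generates a nonfinitely based variety whose finite members are defined, amongst finite algebras, by a $\forall^*\exists^*\forall^*$ sentence, but by no $\forall^*\exists^*$ sentence and no finite set of pseudoequations. We give a short, self-contained proof. The sentence is read off from a single separation condition on maps into the generating algebra, and the negative statements rest on two pigeonhole arguments. Neither the structure theory of pointed semidiscriminator varieties nor McKenzie's finite basis theorem for lattices is needed.
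\end{abstract}

\maketitle

\section{Introduction}
By compactness, a variety that can be defined by one first order sentence can be defined by finitely many equations. Compactness is not available amongst finite algebras, and there the relationship between the two kinds of definition is more delicate. Eilenberg and Sch\"utzenberger~\cite{eilsch} asked whether finitely many equations can define the pseudovariety of a finite algebra whose variety is not finitely based. Ham and Jackson~\cite{hamjac} showed that a first order sentence can do so. Their examples also refute the finite versions of the {\L}os-Tarski Theorem and of the preservation theorems for $\mathsf{SP}$-classes and $\mathsf{HSP}$-classes, all at once.

The examples are as follows. Take a finite lattice $\bL$ with no finite basis for its universal Horn theory; Belkin~\cite{bel} found one with ten elements. Adjoin an absorbing element $0$ and a new meet operation under which distinct elements meet to~$0$. The resulting algebra $\flat(\bL)$ is nonfinitely based, and its pseudovariety is defined amongst finite algebras by a $\forall^*\exists^*\forall^*$ sentence, but not by a $\forall^*\exists^*$ sentence, nor by finitely many pseudoequations. This is \cite[Theorem~6.6]{hamjac}, and is Theorem~\ref{thm:main} below.

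The present article gives a simpler proof of the whole of this theorem. There are two toolkit sections, which are independent of each other, and one section of results.
\begin{itemize}
\item Section~\ref{sec:flat} characterises the finite members of the variety of a flat extension by two equations and one condition on maps into the generator.
\item Section~\ref{sec:lat} produces finite lattices that lie outside the universal Horn class of $\bL$ while their small sublattices lie inside it.
\item Section~\ref{sec:FO} writes the condition of Section~\ref{sec:flat} as a sentence and deduces the theorem.
\end{itemize}

\subsection{Comparison with the original proof}
The sentence in~\cite{hamjac} is built in stages. A sentence for the universal Horn class of $\bL$ is relativised to the nonzero elements of a flat algebra, and is then interpreted in a definable family of subdirectly irreducible quotients. This calls on three results of Jackson~\cite{jac:flat} about pointed semidiscriminator varieties: an equational axiomatisation, a description of the subdirectly irreducibles, and a description of suitable completely meet irreducible congruences. The negative statements call on McKenzie's theorem that finite lattices are finitely based~\cite{mck:lat}, and on preservation theorems for uniformly locally finite classes, proved in \cite[\S4]{hamjac} from Birkhoff's Finite Basis Theorem.

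None of these results is used here. Proposition~\ref{pro:criterion} speaks directly about the algebra being tested, so there is no quotient to interpret and no ambient variety to axiomatise. McKenzie's theorem is replaced by the elementary Lemma~\ref{lem:lf}, and one observation about generated subalgebras gives all of the negative statements together. We assume only the textbook facts listed in Section~\ref{sec:prelim}.

\subsection{Sources of the ideas}
The link between the variety of a flat extension and the universal Horn class of the underlying algebra is due to Willard~\cite{wil} and Jackson~\cite{jac:flat}. Lemma~\ref{lem:support} and Corollary~\ref{cor:flat} are finite cases of that theory, for which we give direct proofs. The sets $F_a$ below appear in \cite[Lemma~6.4]{hamjac}, and the choice of a preimage with least support is in the spirit of McKenzie's method, as presented in~\cite{wil}. Coding a homomorphism by the least elements of its fibres is an idea of Clark, Davey, Jackson and Pitkethly \cite[Theorem~4.2]{CDJP}, and is also central to~\cite{hamjac}. Our treatment of $\forall^*\exists^*$ sentences is the observation underlying a theorem of Compton; see \cite[Theorem~4.4]{hamjac}. Law~\eqref{eq:huhn} is Huhn's $\ell$-distributive law~\cite{huh}, and Lemma~\ref{lem:lf}, apart from its explicit bound, is a known consequence of~\cite{mck:lat}. What we add is the criterion of Proposition~\ref{pro:criterion} and the direct proof of Lemma~\ref{lem:lf}.

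\section{Preliminaries}\label{sec:prelim}
\subsection{Varieties and universal Horn classes}
All signatures are finite, and \emph{$n$-generated} means generated by at most $n$ elements. We write $\mathsf{SP}^+(\A)$ for the class of algebras that embed in a power of $\A$ with nonempty index set. Besides the Compactness Theorem we use two standard facts about a finite algebra~$\A$; see \cite[Chapters II and V]{bursan}.
\begin{enumerate}[(P1)]
\item Each $n$-generated member of $\mathsf{HSP}(\A)$ is a homomorphic image of a subalgebra of $\A^{|A|^n}$. So the $n$-generated members are finite and, up to isomorphism, finite in number, and the finite members of $\mathsf{HSP}(\A)$ form the pseudovariety $\mathsf{HSP}_{\rm fin}(\A)$ generated by $\A$.
\item The class of models of the universal Horn theory of $\A$ is $\mathsf{SP}^+(\A)$. Its finite members embed in finite powers of $\A$.
\end{enumerate}
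An $n$-ary \emph{implicit operation} assigns an $n$-ary operation to each finite algebra of the signature, in such a way that all homomorphisms preserve it. A \emph{pseudoequation} is a formal equality between implicit operations~\cite{alm}; equations are a special case. Since inclusions are homomorphisms, the value of an implicit operation at a tuple can be computed in the subalgebra generated by that tuple.

\subsection{Flat extensions}
The \emph{flat extension} $\flat(\bS)$ of an algebra $\bS$ has universe $S\cup\{0\}$, where $0$ is a new element, named by a constant. The operations of $\bS$ take the value $0$ whenever some argument is $0$, and there is a new semilattice operation $\wedge$, with $x\wedge x=x$ and $x\wedge y=0$ for $x\neq y$.

A \emph{projection term} for $\bS$ is a term $x\tr y$, in which both variables occur, such that $\bS\models x\tr y\approx y$. In $\flat(\bS)$ we then have
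\begin{equation}\label{eq:tr}
x\tr y=\begin{cases}y&\text{if }x\neq 0,\\ 0&\text{if }x=0.\end{cases}
\end{equation}
Lattice join and meet are written $+$ and $\cdot$, so every lattice has the projection term $y+(x\cdot y)$. We reserve $\leq$ for the order given by $\wedge$, and write $x\sqsubseteq y$ for $x\cdot y=x$.

\section{Toolkit: maps into flat extensions}\label{sec:flat}
Throughout this section $\bS$ is a finite algebra with a projection term $\tr$, and we put $\A=\flat(\bS)$ and $\V=\mathsf{HSP}(\A)$. For an element $a$ of any algebra $\B$ in the signature of~$\A$, let
\[
F_a=\{x\in B\mid x\tr a=a\}.
\]

Let $J$ be a finite nonempty set. We identify the zero of $\flat(\bS^J)$ with the tuple $(0,\dots,0)$. The universe of $\flat(\bS^J)$ is then a subset of $A^J$, and every operation other than $\wedge$ acts on it coordinatewise.

\begin{lem}\label{lem:collapse}
The map $\A^J\to\flat(\bS^J)$ that fixes $S^J$ pointwise and sends all other tuples to $0$ is a surjective homomorphism. In particular $\flat(\bS^J)\in\V$.
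\end{lem}
\begin{proof}
In $\A^J$, an operation of $\bS$ takes a value in $S^J$ exactly when all of its arguments lie in $S^J$, and $x\wedge y\in S^J$ exactly when $x=y\in S^J$.
\end{proof}

The next lemma is all that we need to know about homomorphic images.

\begin{lem}\label{lem:support}
Let $\B\in\V$ be finite and let $a\in B$ have $F_a\neq B$. Then there is a finite nonempty set $J$ and a homomorphism $h\colon\B\to\flat(\bS^J)$ such that $h(x)\neq0$ if and only if $x\in F_a$.
\end{lem}
\begin{proof}
By (P1) there is a surjective homomorphism $f\colon\C\to\B$, where $\C$ is a subalgebra of a finite power of $\A$. The set $f^{-1}(a)$ is closed under $\wedge$, so has a least element $u$. Let $J$ be the set of coordinates at which $u$ is nonzero. For $x\in C$ we have $x\tr u\leq u$ by~\eqref{eq:tr}, so the minimality of $u$ gives
\begin{equation}\label{eq:support}
f(x)\in F_a\iff f(x\tr u)=a\iff x\tr u=u\iff x_j\neq0\text{ for all }j\in J.
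\end{equation}
As $F_a\neq B$, it follows that $J$ is nonempty. Let $\rho\colon\C\to\flat(\bS^J)$ be the projection to~$\A^J$ followed by the homomorphism of Lemma~\ref{lem:collapse}. By~\eqref{eq:support}, we have $\rho(x)\neq0$ if and only if $f(x)\in F_a$.

Suppose that $f(x)=f(y)$. Then $x$, $y$ and $x\wedge y$ have the same image under~$f$, so $\rho(x)$, $\rho(y)$ and $\rho(x)\wedge\rho(y)$ are all zero or all nonzero. In both cases $\rho(x)=\rho(y)$. Hence $\rho=h\circ f$ for a homomorphism $h$, which is as required.
\end{proof}

\begin{cor}\label{cor:flat}
Let $\K$ be a finite algebra in the signature of $\bS$ satisfying $x\tr y\approx y$. Then $\flat(\K)\in\V$ if and only if $\K\in\mathsf{SP}^+(\bS)$.
\end{cor}
\begin{proof}
If $\K$ embeds in $\bS^J$, with $J$ finite and nonempty, then $\flat(\K)$ embeds in $\flat(\bS^J)\in\V$. Conversely, suppose that $\flat(\K)\in\V$ and choose $a\in K$. Then $F_a=K$, so the map $h$ of Lemma~\ref{lem:support} restricts to a homomorphism $\K\to\bS^J$. This is injective, because distinct $x,y\in K$ have $h(x)\wedge h(y)=h(0)=0$.
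\end{proof}

The target of $h$ in Lemma~\ref{lem:support} has unbounded size, but each coordinate of $h$ maps into the fixed algebra $\A$. These coordinates need not preserve $\wedge$, and the following definition records what they do satisfy.

\begin{defn}\label{defn:coord}
Let $\B$ be an algebra in the signature of $\A$ and let $a\in B$. A map $g\colon B\to A$ is an \emph{$a$-coordinate} if
\begin{enumerate}[(C1)]
\item $g$ preserves every operation other than $\wedge$;
\item $g(x)\neq0$ if and only if $x\in F_a$;
\item $g(x)=g(y)=g(x\wedge y)$ whenever $x\wedge y\in F_a$.
\end{enumerate}
\end{defn}

\begin{pro}\label{pro:criterion}
A finite algebra $\B$ lies in $\V$ if and only if it satisfies the equations
\begin{equation}\label{eq:laws}
x\tr x\approx x,\qquad (x\wedge y)\tr x\approx(y\wedge x)\tr y
\end{equation}
and the following separation condition.
\begin{itemize}
\item[$(*)$] Whenever $a,b,c\in B$ have $b\in F_a$ and $b\wedge c\notin F_a$, there is an $a$-coordinate $g$ with $g(b)\neq g(c)$.
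\end{itemize}
\end{pro}
\begin{proof}
Suppose that $\B\in\V$. The equations hold in $\A$ by~\eqref{eq:tr}, and hence in $\B$. Given $a,b,c$ as in~$(*)$, take $h$ from Lemma~\ref{lem:support}. Each map $x\mapsto h(x)_j$, for $j\in J$, satisfies (C1) and (C2). It also satisfies (C3), since $h(x)\wedge h(y)\neq 0$ forces $h(x)=h(y)=h(x\wedge y)$. Now $h(b)\neq0$ and $h(b)\wedge h(c)=0$, so $h(b)\neq h(c)$, and one of these maps separates $b$ from $c$.

Conversely, suppose that $\B$ satisfies \eqref{eq:laws} and $(*)$. By Lemma~\ref{lem:collapse}, it suffices to separate any two distinct elements $a,c\in B$ by a homomorphism into some $\flat(\bS^J)$. The second equation shows that $a\wedge c\in F_a$ and $c\wedge a\in F_c$ cannot both hold, so by symmetry we may assume that $a\wedge c\notin F_a$. The first equation gives $a\in F_a$. Let $J$ be the finite set of all $a$-coordinates. By $(*)$, some member of $J$ separates $a$ from~$c$, and therefore so does the map
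\[
h(x)=(g(x))_{g\in J}.
\]
By (C2) this map takes its values in $\flat(\bS^J)$, and by (C1) it preserves all operations other than $\wedge$. If $x\wedge y\in F_a$, then $h(x)=h(y)=h(x\wedge y)$ by (C3). If $x\wedge y\notin F_a$, then $h(x\wedge y)=0$; moreover either $x\notin F_a$ and $h(x)=0$, or $x\in F_a$ and $h(x)\neq h(y)$ by~$(*)$. In every case $h(x\wedge y)=h(x)\wedge h(y)$ in $\flat(\bS^J)$.
\end{proof}

\section{Toolkit: finite witnesses for lattices}\label{sec:lat}
The absence of a finite basis is always witnessed by algebras that are in the class locally but not globally. We need witnesses that are finite, and for lattices the following lemma supplies them.

\begin{lem}\label{lem:lf}
Let $\bL$ be a finite lattice with $\ell\geq2$ elements. If $\K$ is a finitely generated lattice whose $2\ell^2$-generated sublattices lie in $\mathsf{HSP}(\bL)$, then $\K$ is finite.
\end{lem}
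\begin{proof}
Note that $\K$ satisfies every equation of $\bL$ in at most $2\ell^2$ variables. Choose a finite generating set $X$ for $\K$ that is closed under meets. Let $Y$ be the union of the sublattices generated by at most $\ell$ elements of $X$, and let $Z$ be the set of joins of nonempty subsets of $Y$. By (P1) the set $Y$ is finite, and hence so is $Z$. As $Z$ contains $X$ and is closed under joins, we need only show that it is closed under meets.

\medskip
\noindent{\bf Claim 1.} Any sublattice generated by $m\leq2\ell^2$ elements of $X$ is contained in $Z$.

\begin{proof}[Proof of Claim 1]
For a partition $\pi$ of $\{1,\dots,m\}$, let $x_i^\pi$ be the meet of the variables~$x_j$ with $j$ in the block of $i$. For every lattice term $t$, the lattice $\bL$ satisfies
\[
t(x_1,\dots,x_m)\approx\sum_\pi t(x_1^\pi,\dots,x_m^\pi),
\]
where $\pi$ ranges over the partitions with at most $\ell$ blocks. Indeed, each summand is below the left side by monotonicity, and under any assignment in $\bL$ the partition of the variables by their values gives a summand equal to the left side. So the equation holds in $\K$. When $x_1,\dots,x_m\in X$, the elements $x_i^\pi$ lie in $X$ and at most $\ell$ of them are distinct, so every summand lies in $Y$.
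\end{proof}

\noindent{\bf Claim 2.} If $z\in K$ and $U\subseteq K$ is finite and nonempty, then $z\cdot\sum U$ is the join of the elements $z\cdot\sum U'$ with $U'\subseteq U$ and $1\leq|U'|\leq\ell$.

\begin{proof}[Proof of Claim 2]
Amongst any $\ell+1$ elements of $\bL$ two are equal, so $\bL$ satisfies
\begin{equation}\label{eq:huhn}
z\cdot(y_0+\dots+y_\ell)\approx\sum_{j=0}^{\ell}\Big(z\cdot\sum_{i\neq j}y_i\Big).
\end{equation}
As $\ell+2\leq2\ell^2$, so does $\K$. The claim is trivial if $|U|\leq\ell$. Otherwise split $U$ into nonempty parts $U_0,\dots,U_\ell$. With $y_i=\sum U_i$, law~\eqref{eq:huhn} expresses $z\cdot\sum U$ as the join of the elements $z\cdot\sum(U\setminus U_j)$, and the claim follows by induction on $|U|$.
\end{proof}

Now let $U$ and $W$ be nonempty subsets of $Y$. Applying Claim~2 twice, we find that $(\sum U)\cdot(\sum W)$ is a join of elements $(\sum U')\cdot(\sum W')$, where $U'$ and $W'$ each consist of at most $\ell$ members of $Y$. Each such element lies in a sublattice generated by at most $2\ell^2$ elements of $X$, and so lies in $Z$ by Claim~1. Hence $(\sum U)\cdot(\sum W)\in Z$.
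\end{proof}

\begin{cor}\label{cor:witness}
Let $\bL$ be a finite lattice whose universal Horn theory has no finite basis. For every $n\geq 1$ there is a finite lattice $\K_n\notin\mathsf{SP}^+(\bL)$ all of whose $n$-generated sublattices lie in $\mathsf{SP}^+(\bL)$.
\end{cor}
\begin{proof}
The hypothesis implies $|L|\geq2$, and we may assume that $n\geq2|L|^2$. Let $T$ be the universal Horn theory of $\bL$. By (P1) there are only finitely many isomorphism types of $n$-generated members of $\mathsf{SP}^+(\bL)$, all finite. The statement that a given $n$-tuple generates a copy of one of them is quantifier free: name the elements by terms in the generators, and list the operation tables and the inequalities. So there is a universal sentence $\sigma$ stating that all $n$-generated subalgebras lie in $\mathsf{SP}^+(\bL)$. As $n\geq3$, the models of $\sigma$ are lattices.

By (P2) the theory $T$ implies $\sigma$, and by compactness so does some finite $T_0\subseteq T$. Since $T_0$ is not a basis, it has a model in which some sentence of $T$ fails. Let $\K_n$ be the sublattice generated by a tuple witnessing this failure. Then $\K_n\notin\mathsf{SP}^+(\bL)$ and $\K_n\models\sigma$, and $\K_n$ is finite by Lemma~\ref{lem:lf}.
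\end{proof}

\section{A first order definable pseudovariety with no finite basis}\label{sec:FO}
We begin with definability, which we prove in the full generality of \cite[Theorem~6.5]{hamjac}.

\begin{thm}\label{thm:FO}
Let $\bS$ be a finite algebra with a semilattice operation $\cdot$ and a projection term. Then $\mathsf{HSP}_{\rm fin}(\flat(\bS))$ is defined amongst finite algebras by a $\forall^*\exists^*\forall^*$ sentence.
\end{thm}
\begin{proof}
We keep the notation of Section~\ref{sec:flat}. The task is to replace the quantifier over maps in~$(*)$ by a quantifier over tuples. Let $\B$ be any algebra in the signature of~$\A$. For $a\in B$ and a tuple $\vec p=(p_s)_{s\in S}$ in $B$, put
\[
D(x)=\{s\in S\mid p_s\in F_a\text{ and }p_s\cdot x=p_s\}.
\]
Define $g_{a,\vec p}\colon B\to A$ by letting $g_{a,\vec p}(x)$ be the $\sqsubseteq$-greatest element of $D(x)$ if there is one, and $0$ otherwise.

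\medskip
\noindent{\bf Claim.} If $\B\in\V$ is finite and $F_a\neq B$, then every $a$-coordinate $g$ equals $g_{a,\vec p}$ for some $\vec p$.

\begin{proof}[Proof of Claim]
The operation $\cdot$ is a semilattice operation on $\A$, hence on $\B$, and $g$ preserves it. For $s\in S\setminus g(B)$ choose any $p_s\notin F_a$. For $s\in S\cap g(B)$ let $p_s$ be the product of all elements of $g^{-1}(s)$. In this second case $g(p_s)=s$, so $p_s\in F_a$ by (C2), and
\[
p_s\sqsubseteq x\iff s\sqsubseteq g(x).
\]
The forward implication follows by applying $g$. For the converse, $s\sqsubseteq g(x)$ gives $p_s\cdot x\in g^{-1}(s)$, whence $p_s\sqsubseteq p_s\cdot x\sqsubseteq x$. Thus $D(x)=\{s\in S\cap g(B)\mid s\sqsubseteq g(x)\}$. This set is empty if $g(x)=0$, and otherwise has greatest element $g(x)$.
\end{proof}

For each $r\in A$, the statement $g_{a,\vec p}(x)=r$ is a Boolean combination, not depending on $\B$, of the equations $p_s\tr a\approx a$ and $p_s\cdot x\approx p_s$. As $A$ and the signature are finite, we may list the possible values of $g_{a,\vec p}$ to express each of (C1)--(C3) by a universal formula. So there is a quantifier free formula $\psi(a,b,c,\vec p,\vec x)$ such that $\forall\vec x\,\psi$ states that $g_{a,\vec p}$ is an $a$-coordinate separating $b$ from $c$. Let $\Phi$ be the conjunction of the equations~\eqref{eq:laws} with
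\[
\forall a\,\forall b\,\forall c\ \exists\vec p\ \forall\vec x\ \Big(\big(b\tr a\approx a\And (b\wedge c)\tr a\not\approx a\big)\rightarrow\psi(a,b,c,\vec p,\vec x)\Big).
\]
Writing the equations in the variables $a,b$ and moving them inside the quantifiers makes $\Phi$ a $\forall^*\exists^*\forall^*$ sentence. A finite model of $\Phi$ satisfies \eqref{eq:laws} and $(*)$, so lies in $\V$ by Proposition~\ref{pro:criterion}. Conversely, every finite member of $\V$ satisfies $\Phi$, by Proposition~\ref{pro:criterion} and the Claim.
\end{proof}

We can now prove the theorem of Ham and Jackson.

\begin{thm}\label{thm:main}
Let $\bL$ be a finite lattice whose universal Horn theory has no finite basis. Then the variety generated by $\flat(\bL)$, with $0$ distinguished, is not finitely based. Amongst finite algebras, the class of its finite members is defined by a $\forall^*\exists^*\forall^*$ sentence, but by no $\forall^*\exists^*$ sentence and by no finite set of pseudoequations.
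\end{thm}
\begin{proof}
Theorem~\ref{thm:FO} provides the $\forall^*\exists^*\forall^*$ sentence. Let $\V=\mathsf{HSP}(\flat(\bL))$, and for $n\geq1$ let $\B_n=\flat(\K_n)$, with $\K_n$ as in Corollary~\ref{cor:witness}. Any $n$ elements of $\B_n$ lie in $\flat({\bf M})$ for some $n$-generated sublattice ${\bf M}$ of $\K_n$. So Corollary~\ref{cor:flat} shows that the finite algebra $\B_n$ is not in $\V$, while all of its $n$-generated subalgebras are.

Let $\Sigma$ be either a finite set of pseudoequations or a $\forall^*\exists^*$ sentence, and suppose that $\Sigma$ holds in all finite members of $\V$. Choose $n\geq 1$ at least as large as the number of variables in $\Sigma$. Any assignment in $\B_n$ to the universally quantified variables generates a subalgebra ${\bf D}$ satisfying $\Sigma$. For a pseudoequation, the two sides take the same values in $\B_n$ as in ${\bf D}$, and so agree. For a $\forall^*\exists^*$ sentence, the existential witnesses found in ${\bf D}$ also serve in $\B_n$. Thus $\B_n\models\Sigma$, and $\Sigma$ does not define the finite members of $\V$.

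In particular no finite set of equations defines the finite members of $\V$, so $\V$ is not finitely based.
\end{proof}

By compactness, $\V$ has no finite first order axiomatisation at all. With Belkin's lattice $M_{3-3}$~\cite{bel} for $\bL$, we recover the eleven-element counterexample of~\cite{hamjac} to the first order Eilenberg-Sch\"utzenberger problem.

The proof gives two small refinements. For a lattice $\bL$, conditions (C1)--(C3) involve only two variables, so the sentence $\Phi$ has quantifier prefix $\forall^3\exists^{|L|}\forall^2$. Also, the constant $0$ is used in~\cite{hamjac} to avoid a further quantifier alternation, whereas no step above depends on its being in the signature. Theorems~\ref{thm:FO} and~\ref{thm:main} therefore hold, with the same proofs, when $0$ is not distinguished.

\end{document}
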